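\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}[section]

\title[A short construction of DSS solutions in 2D]{A short construction of large
discretely self-similar solutions to the two-dimensional Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gui, Liu and Xie that every solenoidal,
discretely self-similar (DSS) field in $L^2_{loc}(\R^2\setminus\{0\})$ with zero flux
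generates a DSS solution of the planar Navier-Stokes equations, with scale-invariant
$L^p$ bounds for its difference from the heat flow. We freeze the transporting velocity
$b$ and solve the resulting linear problem in the DSS class. Over one period, its
solution has the same Dirichlet integral as the heat flow, whatever $b$ is. Together
with Duhamel's formula and Ladyzhenskaya's inequality, this bounds the space-time $L^4$
norm of the solution in terms of the cube root of that of $b$. The Schauder-Tychonoff
theorem in the weak topology of $L^4$ then gives a solution directly for rough data.
No weighted estimates and no approximation of the nonlinear problem are needed.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Introduction}
The subject of this paper is the Cauchy problem for a viscous incompressible fluid in
the plane,
\begin{equation}\label{eq:NS}
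\left\{
\begin{aligned}
&\partial_t u-\Delta u+u\cdot\nabla u+\nabla\mathfrak p=0,\qquad \nabla\cdot u=0
&&\text{in }\R^2\times(0,\infty),\\
&u(\cdot,0)=u_0&&\text{in }\R^2,
\end{aligned}
\right.
\end{equation}
with velocity $u$ and pressure $\mathfrak p$. For each $\lambda>0$, solutions are
mapped to solutions by
\[
u_\lambda(x,t)=\lambda u(\lambda x,\lambda^2t),\qquad
\mathfrak p_\lambda(x,t)=\lambda^2\mathfrak p(\lambda x,\lambda^2t),\qquad
u_{0,\lambda}(x)=\lambda u_0(\lambda x).
\]
A velocity, pressure or datum that is fixed by this map for a given $\lambda>1$ is
\emph{discretely self-similar}, or $\lambda$-DSS. If it is fixed for every $\lambda$,
it is \emph{self-similar}.

We measure a $\lambda$-DSS datum by
\[
A=\|u_0\|_{L^2(\cA)},\qquad \cA=\{x\in\R^2:1\le|x|<\lambda\}.
\]
Since the $L^2(\R^2)$ norm is scale invariant, $\|u_0\|_{L^2(\lambda^k\cA)}=A$ for all
$k\in\mathbb Z$. A nonzero DSS datum therefore has infinite energy in every
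neighborhood of the origin, and neither the global nor the local energy theory applies
to it.

\subsection{Previous results}
Small data can be treated by contraction in critical spaces \cite{Barraza,KT}. In three
dimensions, the theory for large data begins with the self-similar solutions of Jia and
\v{S}ver\'ak \cite{JS}. DSS solutions were then obtained in \cite{Tsai,BT1}, and for
$L^2_{loc}$ data in \cite{CW,BT2,FL}; see \cite{LT} for coupled systems.

In the plane, large self-similar solutions with locally H\"older data are due to
Albritton, Guillod, Korobkov and Ren \cite{AGKR} and to Gui, Liu and Xie \cite{GLX1}.
The latter authors went on to treat all DSS data with $A<\infty$ in \cite{GLX2}, and
theirs is the only earlier proof of this result that we know. It estimates the heat flow
through Mellin transforms of Bessel functions. It then obtains $L^p$ bounds in
similarity variables from a nonlinear multiplier, a truncated background profile and a
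bootstrap for the pressure. Solutions for $C^2$ data come from weighted estimates and
the Leray-Schauder theorem, and rough data are reached by a limiting process. Our
purpose is to prove the same theorem without these steps.

\subsection{Main results}
We use the notion of solution of \cite[Definition 1.1]{GLX2}.

\begin{definition}\label{def:sol}
Let $u_0\in L^{2,\infty}(\R^2)$ be divergence-free. A distributional solution $u$ of
the equations in \eqref{eq:NS} is an energy perturbed solution with datum $u_0$ if
$v=u-e^{t\Delta}u_0$ has the following properties:
\begin{itemize}
\item[(i)] $v\in L^\infty(0,T;L^2(\R^2))\cap L^2(\epsilon,T;H^1(\R^2))$ whenever
$0<\epsilon<T<\infty$;
\item[(ii)] $v(t)\to0$ in $L^2_{loc}(\R^2\setminus\{0\})$ as $t\to0$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
Fix $\lambda>1$. Suppose that $u_0\in L^2_{loc}(\R^2\setminus\{0\})$ is $\lambda$-DSS,
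is divergence-free away from the origin, and satisfies
\begin{equation}\label{eq:flux}
\int_{\mathbb S^1}u_0\cdot n\,d\sigma=0.
\end{equation}
Then \eqref{eq:NS} has a $\lambda$-DSS energy perturbed solution $u$ such that
\begin{equation}\label{eq:Lp}
\|u(t)-e^{t\Delta}u_0\|_{L^p(\R^2)}\le C(A,\lambda,p)\,t^{\frac1p-\frac12}
\qquad\text{for all } t>0,\ 1<p\le\infty.
\end{equation}
\end{theorem}

\begin{remark}
For $p<\infty$ this is \cite[Theorem 1.1]{GLX2}. The endpoint $p=\infty$ comes out of
the same computation.
\end{remark}

\begin{remark}\label{rem:flux}
The flux in \eqref{eq:flux} is that of the normal trace. It equals
$-\int u_0\cdot\nabla\chi\,dx$ for any $\chi\in C_c^\infty(\R^2)$ with $\chi=1$ near
the origin.
\end{remark}

\subsection{Main difficulties and the key ideas of the proof}
There are two obstacles. The energy identity over one period controls only the
gradient of the solution, and the nonlinearity is not compact at spatial infinity in
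unweighted norms. Write $a=e^{t\Delta}u_0$ and $Q=\R^2\times(1,\lambda^2)$.

\textbf{The Dirichlet identity with a frozen drift.}
It was found in \cite{GLX1,GLX2} that a DSS solution satisfies an identity equivalent to
\begin{equation}\label{eq:introD}
\|\nabla u\|_{L^2(Q)}=\|\nabla a\|_{L^2(Q)}.
\end{equation}
Our starting point is that \eqref{eq:introD} remains true for the linear problem
\begin{equation}\label{eq:lin}
\partial_tu-\Delta u+b\cdot\nabla u+\nabla\mathfrak p=0,\qquad
\nabla\cdot u=0,\qquad u(\cdot,0)=u_0,
\end{equation}
for every divergence-free DSS drift $b\in L^4(Q)$. The right-hand side of
\eqref{eq:introD} is bounded by counting scales: the heat flow of $N$ consecutive annuli
of $u_0$ dissipates at most $NA^2/2$ during $N$ periods.

\textbf{A substitute for coercivity.}
Let $v$ solve the Stokes system with zero datum and a DSS force $f$. We show that
\begin{equation}\label{eq:introS}
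\|v\|_{L^4(Q)}^3\le C\|f\|_{L^{4/3}(Q)}\|\nabla v\|_{L^2(Q)}^2.
\end{equation}
As in \cite{GLX1,GLX2}, the gain comes from a Lebesgue exponent below $2$. Here it is
read off from Duhamel's formula, since $\|f(t)\|_{L^{4/3}}$ is integrable at $t=0$.
For $f=-b\cdot\nabla u$, \eqref{eq:introD} and \eqref{eq:introS} give
\[
\|u\|_{L^4(Q)}\le CA\bigl(1+\|b\|_{L^4(Q)}^{1/3}\bigr).
\]

\textbf{Construction of the solution.}
The map $b\mapsto u$ thus preserves a ball of $L^4(Q)$. The ball is weakly compact, and
weak continuity of the map requires only local compactness. No information at spatial
infinity is needed, which is why weights and smooth data disappear from the proof.

Finding DSS solutions as fixed points for \eqref{eq:lin} is an idea of Chae and Wolf
\cite{CW}, who work in $\R^3$ with a regularized drift and local energy estimates; see
also \cite{FL}. Fixed points in weak topologies have recently been used for
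self-similar Euler flows \cite{Choi,HQSZ}. Once the solution is constructed,
\eqref{eq:Lp} follows from the classical uniqueness estimate of Lions and Prodi
\cite{LP}, applied to translates of $u$. The initial condition is checked as in
\cite{GLX2}. No result of the papers mentioned so far is assumed.

\subsection{Organization of the paper}
Section \ref{sec:linear} solves the linear problem, and Section \ref{sec:fixed} gives
the fixed point. The proof of Theorem \ref{thm:main} is completed in Section
\ref{sec:Lp}. Two routine cut-off arguments are recorded in Appendix \ref{sec:app}.

\section{The Energy estimates for the linearized equations}\label{sec:linear}

From now on $u_0$ is as in Theorem \ref{thm:main} and $a=e^{t\Delta}u_0$. We write
$\|\cdot\|_p$ for the norm of $L^p(\R^2)$. Constants $C$ depend only on $\lambda$
unless other parameters are displayed. We use the standard inequalities
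\begin{align}
\|g\|_4^2&\le C\|g\|_2\|\nabla g\|_2,\label{eq:Lady}\\
\|e^{t\Delta}g\|_p&\le Ct^{\frac1p-\frac1r}\|g\|_r,
&&1\le r\le p\le\infty,\label{eq:heat}\\
\|e^{t\Delta}g\|_q&\le C(q)\,t^{\frac1q-\frac12}\|g\|_{L^{2,\infty}},
&&2<q<\infty.\label{eq:weakY}
\end{align}
The first is Ladyzhenskaya's inequality, and the others follow from Young's inequality
and its weak-type form \cite[Chapter 1]{Grafakos}. The Leray projection $\PP$ is bounded
on $L^p$ for $1<p<\infty$ and commutes with derivatives and dilations. It satisfies
$\int\PP f\cdot g=\int f\cdot g$ when $f\in L^{4/3}$ and $g\in L^4$ is divergence-free.

Define two spaces of vector fields on $\R^2\times(0,\infty)$:
\begin{align*}
X&=\{b:\ b(x,t)=\lambda b(\lambda x,\lambda^2t),\ \nabla\cdot b=0,\
\|b\|_X:=\|b\|_{L^4(Q)}<\infty\},\\
Y&=\{f:\ f(x,t)=\lambda^3f(\lambda x,\lambda^2t),\
\|f\|_Y:=\|f\|_{L^{4/3}(Q)}<\infty\}.
\end{align*}
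Restriction to $Q$ identifies $X$ with a closed subspace of $L^4(Q)$, and $Y$ with
$L^{4/3}(Q)$. Both are separable and reflexive. If $b,w\in X$ and $\nabla w\in L^2(Q)$,
then $b\cdot\nabla w\in Y$ and
\begin{equation}\label{eq:tri}
\|b\cdot\nabla w\|_Y\le\|b\|_X\|\nabla w\|_{L^2(Q)},\qquad
\int_Q(b\cdot\nabla w)\cdot w=0,
\end{equation}
by H\"older's inequality and Lemma \ref{lem:tri}. For $f\in Y$ put
\[
Sf(t)=\int_0^te^{(t-\tau)\Delta}\PP f(\tau)\,d\tau .
\]
The following theorem solves \eqref{eq:lin} in integral form.

\begin{theorem}\label{thm:linear}
For each $b\in X$ there is exactly one $f\in Y$ such that
\begin{equation}\label{eq:linint}
f=-b\cdot\nabla u,\qquad\text{where } u=a+Sf.
\end{equation}
The field $u$ belongs to $X$, and for some $C_0=C_0(\lambda)$,
\begin{equation}\label{eq:linest}
\|\nabla u\|_{L^2(Q)}^2=\|\nabla a\|_{L^2(Q)}^2\le\tfrac12A^2,\qquad
\|f\|_Y\le A\|b\|_X,\qquad
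\|u\|_X\le C_0A\bigl(1+\|b\|_X^{1/3}\bigr).
\end{equation}
\end{theorem}

We prepare the proof with one lemma on $a$ and one on $S$.

\subsection{Dirichlet energy of the heat flow}

\begin{lemma}\label{lem:heat}
We have $u_0\in L^{2,\infty}(\R^2)$, $a\in X$, and
\begin{gather}
\|a(t)\|_q\le C(\lambda,q)A\,t^{\frac1q-\frac12}\qquad(t>0,\ 2<q<\infty),
\label{eq:aq}\\
\|\nabla a\|_{L^2(Q)}^2\le\tfrac12A^2,\qquad
\sup_{t\ge1}\|\nabla a(t)\|_2\le CA.\label{eq:aD}
\end{gather}
\end{lemma}

\begin{proof}
As in \cite[Lemma 3.1]{BT1}, we rescale each annulus $\lambda^k\cA$ to $\cA$. For
$\alpha>0$ this gives
\[
|\{|u_0|>\alpha\}|
=\int_{\cA}\ \sum_{k:\,\lambda^k\alpha<|u_0(y)|}\lambda^{2k}\,dy
\le\frac{A^2}{(1-\lambda^{-2})\alpha^2}.
\]
Hence $u_0\in L^{2,\infty}\subset L^1+L^4$, and \eqref{eq:weakY} yields \eqref{eq:aq}.
The heat flow commutes with scaling, and $\nabla\cdot u_0=0$ on all of $\R^2$ by Lemma
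\ref{lem:div}. Thus $a\in X$.

For integers $m,n\ge0$ set
\[
g_{m,n}=u_0\mathbf 1_{\{\lambda^{-m}\le|x|<\lambda^n\}},\qquad
D_{m,n}=\int_Q|\nabla e^{t\Delta}g_{m,n}|^2 .
\]
Since $g_{m,N-m}(x)=\lambda^mg_{0,N}(\lambda^mx)$, the number $D_{m,N-m}$ is the
Dirichlet integral of $e^{t\Delta}g_{0,N}$ over $\lambda^{2m}<t<\lambda^{2m+2}$. The
energy identity for the heat equation therefore gives
\begin{equation}\label{eq:count}
\sum_{m=0}^{N}D_{m,N-m}\le\int_0^\infty\|\nabla e^{t\Delta}g_{0,N}\|_2^2\,dt
=\tfrac12\|g_{0,N}\|_2^2=\tfrac12NA^2.
\end{equation}
By dominated convergence, $\nabla e^{t\Delta}g_{m,n}\to\nabla a$ pointwise as
$m,n\to\infty$. If $0\le d<\int_Q|\nabla a|^2$, Fatou's lemma provides $M$ such that
$D_{m,n}\ge d$ for all $m,n\ge M$. Then \eqref{eq:count} implies
$(N-2M)d\le NA^2/2$, and $N\to\infty$ gives $d\le A^2/2$. This proves the first bound
in \eqref{eq:aD}.

The second follows because $\|\nabla a(t)\|_2$ is nonincreasing and, by scaling,
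$\int_{\lambda^{-2}}^1\|\nabla a\|_2^2\,dt=\int_Q|\nabla a|^2$.
\end{proof}

\subsection{The Stokes system with a DSS force}

\begin{lemma}\label{lem:Stokes}
Let $f\in Y$. Then $v=Sf$ lies in $X\cap C([1,\lambda^2];L^2)$, solves
$\partial_tv-\Delta v=\PP f$ in the sense of distributions, and satisfies
\begin{gather}
\sup_{1\le t\le\lambda^2}\|v(t)\|_2+\|\nabla v\|_{L^2(Q)}+\|v\|_X\le C\|f\|_Y,
\label{eq:Sbound}\\
\|v\|_X^3\le C\|f\|_Y\|\nabla v\|_{L^2(Q)}^2,\label{eq:key}\\
\int_Qf\cdot v=\int_Q|\nabla v|^2,\qquad
\int_Qf\cdot a=2\int_Q\nabla v:\nabla a.\label{eq:ident}
\end{gather}
\end{lemma}

\begin{proof}
By the scaling of $f$,
\[
\int_0^{\lambda^2}\|f(\tau)\|_{4/3}\,d\tau
=\sum_{k\ge0}\lambda^{-k/2}\int_1^{\lambda^2}\|f(\tau)\|_{4/3}\,d\tau\le C\|f\|_Y.
\]
So the integral defining $v$ converges in $L^{4/3}$, and
\begin{equation}\label{eq:43}
\sup_{0<t\le\lambda^2}\|v(t)\|_{4/3}\le C\|f\|_Y.
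\end{equation}
The field $v$ is divergence-free, and it is $\lambda$-DSS by a change of variables. It
solves $\partial_tv-\Delta v=\PP f$ by Duhamel's principle.

Suppose first that $f|_Q\in C_c^\infty(Q)$. Restarting the heat equation at $t=1/2$, we
see that $v\in C^1([1,\lambda^2];W^{k,4/3})$ and $a\in C^1([1,\lambda^2];W^{k,4})$ for
every $k$. We may therefore compute
\begin{equation}\label{eq:energy}
\frac12\frac{d}{dt}\|v\|_2^2+\|\nabla v\|_2^2=\int_{\R^2}f\cdot v,\qquad
\frac{d}{dt}\int_{\R^2}v\cdot a+2\int_{\R^2}\nabla v:\nabla a=\int_{\R^2}f\cdot a.
\end{equation}
Both $\|v\|_2^2$ and $\int v\cdot a$ are scale invariant, so each takes the same value
at $t=1$ and at $t=\lambda^2$. Integrating \eqref{eq:energy} gives \eqref{eq:ident}.

Put $E=\|f\|_Y\|v\|_X$. By \eqref{eq:ident}, $\|\nabla v\|_{L^2(Q)}^2\le E$. The first
equation in \eqref{eq:energy} then shows that $\|v(t)\|_2^2$ oscillates by at most $4E$
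on $[1,\lambda^2]$. Its mean on this interval is at most $CE$, by \eqref{eq:43} and
$\|v\|_2^2\le\|v\|_{4/3}\|v\|_4$. Hence
\begin{equation}\label{eq:E}
\sup_{1\le t\le\lambda^2}\|v(t)\|_2^2+\|\nabla v\|_{L^2(Q)}^2\le C\|f\|_Y\|v\|_X.
\end{equation}
Now \eqref{eq:Lady} gives
\[
\|v\|_X^4\le C\sup_{1\le t\le\lambda^2}\|v(t)\|_2^2\,\|\nabla v\|_{L^2(Q)}^2
\le C\|f\|_Y\|v\|_X\|\nabla v\|_{L^2(Q)}^2,
\]
which is \eqref{eq:key}. Inserting \eqref{eq:E} into \eqref{eq:key} yields
$\|v\|_X\le C\|f\|_Y$, and \eqref{eq:Sbound} follows.

Finally, $C_c^\infty(Q)$ is dense in $L^{4/3}(Q)$ and $S$ is linear. By \eqref{eq:43}
and \eqref{eq:Sbound}, all the assertions extend to every $f\in Y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:linear}}
We use the method of continuity \cite[Theorem 5.2]{GT}: if $L_\sigma=I+\sigma T$ with
$T$ a bounded operator on a Banach space, and $\|f\|\le c\|L_\sigma f\|$ for all $f$
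and all $\sigma\in[0,1]$, then $L_1$ is invertible.

\medskip
\noindent\textbf{Step 1: Solvability.}
Let $L_\sigma f=f+\sigma\,b\cdot\nabla Sf$. This is a bounded operator on $Y$ by
\eqref{eq:tri} and \eqref{eq:Sbound}. Write $g=L_\sigma f$ and $v=Sf$. By
\eqref{eq:ident}, \eqref{eq:tri} and \eqref{eq:Sbound},
\[
\|\nabla v\|_{L^2(Q)}^2=\int_Qf\cdot v=\int_Qg\cdot v\le C\|g\|_Y\|f\|_Y.
\]
Therefore
\[
\|f\|_Y\le\|g\|_Y+\|b\|_X\|\nabla v\|_{L^2(Q)}
\le\bigl(1+C\|b\|_X^2\bigr)\|g\|_Y+\tfrac12\|f\|_Y.
\]
Thus $L_1$ is invertible. Since \eqref{eq:linint} reads $L_1f=-b\cdot\nabla a$, it has
a unique solution.

\medskip
\noindent\textbf{Step 2: Estimates.}
Let $f$ be this solution, $v=Sf$ and $u=a+v\in X$. By \eqref{eq:tri} and
\eqref{eq:ident},
\[
0=\int_Qf\cdot u=\int_Q\bigl(|\nabla v|^2+2\nabla v:\nabla a\bigr)
=\int_Q|\nabla u|^2-\int_Q|\nabla a|^2.
\]
With \eqref{eq:aD}, this is the first assertion in \eqref{eq:linest}. It implies
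$\|f\|_Y\le A\|b\|_X$ and $\|\nabla v\|_{L^2(Q)}\le2A$. Then \eqref{eq:key} gives
$\|v\|_X^3\le CA^3\|b\|_X$, while $\|a\|_X\le CA$ by \eqref{eq:aq}. \qed

\section{Construction of DSS solutions with rough data}\label{sec:fixed}

\begin{theorem}\label{thm:exist}
There is $u\in X$ with $\|\nabla u\|_{L^2(Q)}^2\le A^2/2$ and
$\|u\cdot\nabla u\|_Y\le C(A,\lambda)$ such that
\begin{equation}\label{eq:mild}
u=a-S(u\cdot\nabla u).
\end{equation}
\end{theorem}

\begin{proof}
The Schauder-Tychonoff theorem \cite[Theorem V.10.5]{DS} states that a continuous
self-map of a nonempty compact convex subset of a locally convex Hausdorff space has a
fixed point. For $b\in X$, let $\Psi(b)$ be the field $u$ of Theorem \ref{thm:linear}.
Choose $R=R(A,\lambda)$ with $C_0A(1+R^{1/3})\le R$. By \eqref{eq:linest}, $\Psi$ maps
\[
K=\{b\in X:\|b\|_X\le R\}
\]
into itself. In the weak topology of $X$, the convex set $K$ is compact and metrizable.
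It remains to prove that $\Psi$ is weakly sequentially continuous on $K$.

Let $b_n\rightharpoonup b$ in $K$, and write $u_n=\Psi(b_n)=a+Sf_n$. Since
$\|f_n\|_Y\le AR$, any subsequence has a further subsequence along which
$f_n\rightharpoonup f$ in $Y$. Along it, $u_n\rightharpoonup u:=a+Sf$ in $X$, because
$S:Y\to X$ is linear and bounded. By Lemma \ref{lem:Stokes} and the embedding
$L^{4/3}(\R^2)\subset H^{-1}(\R^2)$,
\[
Sf_n\ \text{is bounded in }L^2(1,\lambda^2;H^1),\qquad
\partial_tSf_n\ \text{is bounded in }L^{4/3}(1,\lambda^2;H^{-1}).
\]
By the Aubin-Lions lemma \cite[Chapter III, Theorem 2.1]{Temam}, such a sequence is
precompact in $L^2(B\times(1,\lambda^2))$ for every ball $B$. So $u_n\to u$ strongly in
these spaces. As $b_n\rightharpoonup b$ in $L^4(Q)$, we obtain
\[
f_n=-\partial_j(b_{n,j}u_n)\longrightarrow-\partial_j(b_ju)=-b\cdot\nabla u
\quad\text{in }\mathcal D'(Q).
\]
Thus $f$ solves \eqref{eq:linint}, and $u=\Psi(b)$ by uniqueness. The limit does not
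depend on the subsequence, so $\Psi(b_n)\rightharpoonup\Psi(b)$.

Hence $\Psi$ has a fixed point $u\in K$. It satisfies \eqref{eq:mild}, and the stated
bounds follow from \eqref{eq:linest}.
\end{proof}

\begin{remark}
If $u_0$ is self-similar, uniqueness in Theorem \ref{thm:linear} gives
$\Psi(b_\mu)=\Psi(b)_\mu$ for all $\mu>0$. The self-similar elements of $K$ form a
nonempty closed convex set, which is then preserved by $\Psi$. So $u$ can be chosen
self-similar in this case.
\end{remark}

\section{The $L^p$ estimates and the initial condition}\label{sec:Lp}

Let $u$ be given by Theorem \ref{thm:exist}, and put $v=u-a$. By Lemma
\ref{lem:Stokes},
\begin{equation}\label{eq:proj}
\partial_tu-\Delta u+\PP\nabla\cdot(u\otimes u)=0,\qquad\nabla\cdot u=0.
\end{equation}
So the equations in \eqref{eq:NS} hold in the sense of distributions with the DSS
pressure $\mathfrak p=R_iR_j(u_iu_j)$, where $R_1,R_2$ are the Riesz transforms. The
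same lemma gives
\begin{equation}\label{eq:vL2}
v\in C([1,\lambda^2];L^2),\qquad\sup_{1\le t\le\lambda^2}\|v(t)\|_2\le C(A,\lambda).
\end{equation}

\subsection{Uniform $H^1$ estimate}

\begin{proposition}\label{prop:H1}
For $1\le t\le\lambda^2$ we have $\|\nabla u(t)\|_2+\|v(t)\|_{H^1}\le C(A,\lambda)$.
\end{proposition}

\begin{proof}
Let $J=(\lambda^{-2},\lambda^2)$. By scaling, $u\in L^4(\R^2\times J)$ and
$\int_J\|\nabla u\|_2^2\,dt\le A^2$. For $h\in\R^2$ set $\tilde u(x,t)=u(x+h,t)$ and
$w=\tilde u-u$. Since $\|w(t)\|_2\le|h|\,\|\nabla u(t)\|_2$, we have $w\in L^2(J;H^1)$.
By \eqref{eq:proj},
\[
\partial_tw=\Delta w-\PP\nabla\cdot(\tilde u\otimes\tilde u-u\otimes u)
\in L^2(J;H^{-1}).
\]
By the Lions-Magenes lemma \cite[Chapter III, Lemma 1.2]{Temam}, these two properties
imply that $w\in C(\bar J;L^2)$ and that $\|w\|_2^2$ is absolutely continuous with
derivative $2\langle\partial_tw,w\rangle$. No modification on a null set of times is
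needed, since $u$ is continuous with values in $L^2+L^4$.

The divergence above equals $\tilde u\cdot\nabla w+w\cdot\nabla u$. By Lemma
\ref{lem:tri} and \eqref{eq:Lady},
\[
\frac12\frac d{dt}\|w\|_2^2+\|\nabla w\|_2^2
=-\int_{\R^2}(w\cdot\nabla u)\cdot w
\le\|\nabla u\|_2\|w\|_4^2
\le\|\nabla w\|_2^2+C\|\nabla u\|_2^2\|w\|_2^2.
\]
For $t\in[1,\lambda^2]$ and almost every $\tau\in(\lambda^{-2},1)$, Gronwall's
inequality gives
\[
\|w(t)\|_2^2\le e^{CA^2}\|w(\tau)\|_2^2\le e^{CA^2}|h|^2\|\nabla u(\tau)\|_2^2.
\]
Averaging in $\tau$, we find $\|w(t)\|_2\le C(A,\lambda)|h|$ for all $h$. Hence
$\|\nabla u(t)\|_2\le C(A,\lambda)$. The bound for $v$ follows from \eqref{eq:aD} and
\eqref{eq:vL2}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Proposition \ref{prop:H1}, the Sobolev inequality and \eqref{eq:aq} bound $\|u(t)\|_q$
on $[1,\lambda^2]$ for $2<q<\infty$. By scaling, for all $t>0$,
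\[
\|\nabla u(t)\|_2\le C(A,\lambda)\,t^{-\frac12},\qquad
\|u(t)\|_q\le C(A,\lambda,q)\,t^{\frac1q-\frac12}.
\]
Given $1<p\le\infty$, let $r=\min\{p,4/3\}$ and $\frac1q=\frac1r-\frac12$, so that
$2<q\le4$. H\"older's inequality gives
$\|u\cdot\nabla u(\tau)\|_r\le C(A,\lambda,p)\,\tau^{\frac1r-\frac32}$. By
\eqref{eq:mild} and \eqref{eq:heat},
\[
\|v(t)\|_p\le C(A,\lambda,p)\int_0^t(t-\tau)^{\frac1p-\frac1r}\,
\tau^{\frac1r-\frac32}\,d\tau
\le C(A,\lambda,p)\,t^{\frac1p-\frac12},
\]
because both exponents in the integral are at least $-3/4$. This is \eqref{eq:Lp}.
Property (i) of Definition \ref{def:sol} follows from the case $p=2$, Proposition
\ref{prop:H1} and scaling.

For property (ii), fix $\delta>0$ and write $t=\lambda^{-2k}\tau$ with $k\in\mathbb Z$
and $\tau\in[1,\lambda^2)$. Then
\[
\int_{|x|>\delta}|v(x,t)|^2\,dx=\int_{|y|>\lambda^k\delta}|v(y,\tau)|^2\,dy.
\]
By \eqref{eq:vL2}, the set $\{v(\tau):1\le\tau\le\lambda^2\}$ is compact in
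$L^2(\R^2)$. So the right-hand side tends to zero as $k\to\infty$, uniformly in $\tau$.
Since $k\to\infty$ as $t\to0$, this proves (ii) and the theorem. \qed

\appendix
\section{Technical proofs}\label{sec:app}

Fix $\chi\in C_c^\infty(B_1)$ with $\chi=1$ near the origin, and let
$\chi_\rho(x)=\chi(x/\rho)$.

\begin{lemma}\label{lem:div}
Let $u_0\in L^1_{loc}(\R^2)$ be divergence-free away from the origin and have zero
flux. Then $\nabla\cdot u_0=0$ in $\mathcal D'(\R^2)$.
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(\R^2)$. The function $(1-\chi_\rho)\varphi$ is supported
away from the origin, and $\int u_0\cdot\nabla\chi_\rho=0$ by Remark \ref{rem:flux}.
Hence
\[
\int u_0\cdot\nabla\varphi
=\int u_0\cdot\nabla\bigl(\chi_\rho(\varphi-\varphi(0))\bigr).
\]
The last gradient is supported in $B_\rho$ and bounded uniformly in $\rho$, so the
integral tends to zero as $\rho\to0$.
\end{proof}

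\begin{lemma}\label{lem:tri}
If $b,w\in L^4(\R^2)$, $\nabla w\in L^2(\R^2)$ and $\nabla\cdot b=0$, then
$\int_{\R^2}(b\cdot\nabla w)\cdot w=0$.
\end{lemma}

\begin{proof}
The function $\chi_\rho|w|^2$ belongs to $W^{1,4/3}$ and has compact support, so
$\int b\cdot\nabla(\chi_\rho|w|^2)=0$. Therefore
\[
2\Bigl|\int\chi_\rho\,(b\cdot\nabla w)\cdot w\Bigr|
\le\|\nabla\chi_\rho\|_4\|b\|_4\|w\|_4^2\le C\rho^{-1/2}\|b\|_4\|w\|_4^2.
\]
Since $(b\cdot\nabla w)\cdot w\in L^1$, we may let $\rho\to\infty$.
\end{proof}

\end{document}
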